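\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\wt}{\widetilde}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{The Sharp Threshold of the Semiclassical Bootstrap\\ for Black Hole Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study four identical scalar primaries of weight $m_{ext}c$, with $m_{ext}>1/24$, in unitary two-dimensional CFTs at large central charge. We show that their OPE always contains a non-vacuum primary with $h,\bar h\le m_*c+o(c)$, where
\[
\cosh\Big(\frac\pi2\sqrt{24m_*-1}\Big)=2\cosh\Big(\frac\pi2\sqrt{24m_{ext}-1}\Big).
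\]
If the light part of the OPE is weak, the averaged structure constants for $h,\bar h>m_*c$ are universal up to exponentially small corrections. The threshold $m_*$ lies below that of Chang and Lin, and it is the best possible consequence of positivity and $s$--$t$ crossing.
\end{abstract}

\section{Introduction}

Crossing symmetry and unitarity tie the heavy operators of a conformal field theory to its light ones. In two dimensions the relation is strongest in the semiclassical limit, where the central charge $c$ is large and the weights $h=mc$ scale with it. In a holographic theory, operators with $m>1/24$ create BTZ black holes, so this limit constrains black hole interactions.

Chang and Lin \cite{CL1} analyzed the four-point function of identical primaries in this limit. They found a weight $\widehat m_{\overline{vac}}(m_{ext},1/2)$ that plays two roles. It bounds the gap in the OPE, and it marks the onset of universal structure constants when the light operators contribute weakly. It is defined by an equation for the classical Virasoro block at $x=1/2$, and their argument uses numerically observed properties of that block for $m_{ext}\le1/2$. In \cite{CL2} they identified the universal formula with the vacuum fusion kernel, and observed that their threshold never falls below $2m_{ext}$.

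The universal formula has since been understood at finite $c$ and asymptotically large weight or spin \cite{CGMP,CMMT}, where its range of validity at $h\sim c$ was left as a question (see also \cite{Michel}). Heavy correlators have been bounded using global conformal symmetry \cite{KKO,PoRo,PaRo}, and the Virasoro bootstrap has been run numerically at finite $c$ \cite{Poland,KPV}. For the torus partition function, the arguments of \cite{Hellerman,HKS} have been sharpened in \cite{HMR,DPQ}. To our knowledge, the threshold of \cite{CL1} has not been lowered for black hole operators.

This paper determines the optimal threshold for every $m_{ext}>1/24$. It is
\begin{equation}\label{mstar}
\boxed{\;m_*=\frac1{24}\Big(1+\frac{4p_*^2}{\pi^2}\Big),\qquad \cosh p_*=2\cosh t,\qquad t=\frac\pi2\sqrt{24m_{ext}-1}.\;}
\end{equation}
It obeys $m_*<2m_{ext}$, and $m_*/m_{ext}\to1$ at large $m_{ext}$. Our results are the following.
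\begin{enumerate}
\item If the OPE has a gap of order $c$ and its light part is weak, the averaged structure constants for $h,\bar h>m_*c$ equal the vacuum fusion kernel, with exponentially small error. See Proposition~\ref{Puniv}.
\item With no assumption on the spectrum, the OPE contains a non-vacuum primary with both $h$ and $\bar h$ at most $m_*c+o(c)$. See Proposition~\ref{Pgap}.
\item Positive solutions of the crossing equation show that $m_*$ cannot be lowered in either statement. See Proposition~\ref{Popt}.
\end{enumerate}

The method is to replace conformal blocks by test functions of the Liouville momentum, in the spirit of the analytic functionals of \cite{Mazac,HMR}. The best test functions solve a problem in potential theory that has a closed-form solution. We keep both chiralities throughout, and we use neither the exponentiation of blocks nor the numerical observations of \cite{CL1}.

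Section~\ref{Sboot} proves the three propositions. Section~\ref{Sapp} evaluates and applies them, and Section~\ref{Sgrav} comments on gravity. The appendices prove the estimates on the fusion transformation and construct the test functions.

\section{Bootstrap in the semiclassical limit}\label{Sboot}

We write
\begin{equation}
c=1+6Q^2,\quad Q=b+b^{-1},\quad N=b^{-2},\qquad h=\frac{Q^2}4+P^2,\quad p=\pi bP,
\end{equation}
and consider a sequence of theories with $b\to0$. In this limit $24h/c=1+4p^2/\pi^2$. The external scalar has $h_{ext}=Q^2/4+\theta^2$, with $\pi b\theta\to t>0$.

The unitary range is $\cU=[0,\infty)\cup i[0,Q/2]$, ordered by $h$, and the vacuum is at $P=iQ/2$. When a function of $p$ is defined only for $|\im p|\le\pi/2$, we assign its value at $i\pi/2$ to the short segment $1/(2b)\le\im P\le Q/2$ of $\cU$.

The notation $X\lesssim Y$ means $X\le e^{o(N)}Y$, uniformly in the momenta. Auxiliary parameters such as $k,\delta,\gamma,r$ are fixed before the limit is taken. A sign $\pm$ in the argument of a function denotes a product over both choices.

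\subsection{Review of crossing and fusion}

For independent $0<x,\bar x<1$, the four-point function is a convergent sum obeying
\begin{equation}\label{crossing}
G(x,\bar x)=\sum_iC_i^2\,\cF(h_i|x)\cF(\bar h_i|\bar x)=G(1-x,1-\bar x).
\end{equation}
Here $C_i^2\ge0$, $h_i,\bar h_i\ge0$, and the vacuum appears with $C_{vac}^2=1$. In terms of the elliptic nome $q(x)$,
\begin{equation}
\cF(h|x)=\Lambda(x)(16q)^hH(h,q),\qquad
\Lambda=(16q)^{-\frac{c-1}{24}}[x(1-x)]^{\frac{c-1}{24}-2h_{ext}}\theta_3(q)^{\frac{c-1}2-16h_{ext}}.
\end{equation}
We take three standard properties of the blocks as input.
\begin{enumerate}
\item For $h\ge0$, the series $x^{2h_{ext}-h}\cF(h|x)$ in $x$ and $H(h,q)\prod_{n\ge1}(1-q^{2n})^{-1/2}$ in $q$ start with $1$ and have non-negative coefficients \cite{MSZ}.
\item For small $q$, $H$ is holomorphic in $\re h>-1/2$, and $H=1+O(q/(1+|h|))$ uniformly in $\re h\ge-1/4$. This is Zamolodchikov's large-$h$ asymptotics \cite{Zam}. The pole at $h=0$ is absent for identical external operators.
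\item The blocks obey the Ponsot--Teschner fusion formula \cite{PT,Rou,BGKRX}, which we now state.
\end{enumerate}

Let $S=S_b$ be the double sine function, and set
\begin{align}
\rho(P)&=4\sinh(2\pi bP)\sinh(2\pi P/b),\\
C_0(P)&=\frac{\Gamma_b(2Q)\,\Gamma_b(\frac Q2\pm iP)^2\,\Gamma_b(\frac Q2\pm iP\pm2i\theta)}{\Gamma_b(Q)^3\,\Gamma_b(Q\pm2i\theta)^2\,\Gamma_b(Q\pm2iP)},\\
K(P,P')&=\int\frac{ds}i\,S(s\pm iP)S(s\pm iP')V(s),\qquad V(s)=S(\tfrac Q2-s)^2S(\tfrac Q2-s\pm2i\theta).\label{K}
\end{align}
The contour is vertical, with $\max(|\im P|,|\im P'|)<\re s<Q/2$. Define the fusion transform by
\begin{equation}
\wt\phi(P)=\int_0^\infty dP'\,\rho(P')K(P,P')\phi(P').
\end{equation}
The fusion formula says that $B_x(P)=C_0(P)\cF(h|x)$ obeys $\wt B_x=B_{1-x}$.

The function $hC_0$ is positive on $\cU$. At the vacuum, $hC_0(P)$ and $hK(P,P')$ both tend to $Q/(\pi\rho(\theta))$. Hence
\begin{equation}\label{vac}
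\cF(0|1-x)=\int_0^\infty dP\,\rho(P)C_0(P)\cF(h|x).
\end{equation}
The universal density of structure constants in \cite{CL2,CMMT} is $\rho C_0(P)\,\rho C_0(\bar P)$.

\subsection{Crossing symmetry in momentum space}

Introduce the pairing
\begin{equation}
\pair\phi\chi=\sum_ia_i\,(h\phi)(P_i)\,(h\chi)(\bar P_i),\qquad a_i=\frac{C_i^2}{(hC_0)(P_i)\,(hC_0)(\bar P_i)}\ge0 .
\end{equation}
Then $G=\pair{B_x}{B_{\bar x}}$ and $a_{vac}=e^{4Nt+o(N)}$. Let
\begin{equation}
\mu(p)=\max(|\re p|,2t),\qquad \Sigma=\{|\im P|\le Q/2+3b/8\}.
\end{equation}
The space $\cT$ of test functions consists of the even functions $\phi$ such that $h\phi$ is holomorphic on $\Sigma$ and
\begin{equation}\label{norms}
\|\phi\|\equiv\sup_\Sigma|h\phi|\,e^{N\mu(p)+3|\re p|}<\infty,\qquad \sup_{P\in\mathbb R}|\phi|\,e^{2\pi(Q+b/16)|P|}<\infty .
\end{equation}
We also write $|\phi|_1=\int_0^\infty\rho|\phi|\,dP$. The next two lemmas are proved in Appendices~\ref{Afusion} and~\ref{Aswap}.

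\begin{lemma}\label{Lfusion}
Let $P'$ be real.
\begin{enumerate}
\item[(a)] For $\phi\in\cT$ and real $P$, $\;|\wt\phi(P)|\lesssim\|\phi\|\,e^{-2\pi(Q+b/4)|P|}$.
\item[(b)] For $|\im P|\le1/(2b)$, $\;|K(P,P')|\lesssim e^{-N\mu(p)}$.
\item[(c)] For $P=i(Q/2-\alpha)\in\cU$, $\;hK(P,P')>0$. If $\alpha\le\delta/b$, then
\[
e^{-\varepsilon(\delta)N}\lesssim e^{2Nt}\,hK(P,P')\lesssim e^{\varepsilon(\delta)N},
\]
where $\varepsilon(\delta)\to0$ as $\delta\to0$. The upper bound is uniform in $P'$, and the lower bound is uniform for bounded $bP'$.
\end{enumerate}
\end{lemma}

Parts (b) and (c) together give $0<hK\lesssim e^{-2Nt}$ on the whole imaginary part of $\cU$.

\begin{lemma}\label{Lswap}
The sum $\sum_ia_ie^{-2\pi\lambda\re(P_i+\bar P_i)}$ converges for $\lambda>Q+b/24$. For $\phi,\chi\in\cT$,
\begin{equation}\label{pcross}
\pair\phi\chi=\pair{\wt\phi}{\wt\chi},\qquad \pair{\wt\phi}\chi=\pair\phi{\wt\chi}.
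\end{equation}
\end{lemma}

\subsection{Extremal test functions}

Lemma~\ref{Lfusion} exchanges bounds on the real $p$-axis with bounds on the edges of the strip $|\im p|\le\pi/2$. We therefore look for the largest subharmonic function that obeys a bound of each kind. For $k>0$, set
\begin{equation}
\kappa=\cosh2t,\qquad \sinh^2p_k=k^2+2\kappa k,\qquad \zeta(p)=\frac{\sinh p}{\sqrt{\sinh^2p_k-\sinh^2p}} .
\end{equation}
Note that $p_1=p_*$. Slit the strip along the real half-lines $|p|\ge p_k$, and define $u_k=\re U_k$ by
\begin{equation}\label{U}
U_k'(p)=-\frac2\pi\Big[\arctan\zeta+\arctan\big((1+k/\kappa)\zeta\big)\Big],\qquad U_k(p_k)=-2p_k .
\end{equation}
On $\cU$, let $\omega_k=\frac2\pi\arccos(\cosh p/\cosh p_k)$ below $p_k$, and $\omega_k=0$ above $p_k$.

\begin{lemma}\label{Lu}
The function $u_k$ is even and subharmonic in the strip, and harmonic off the slits. Its normal derivative inside the slits is positive and $O(|p|)$. Moreover:
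\begin{enumerate}
\item[(a)] $u_k=-2|p|$ on the slits, and $u_k<-2|p|$ on the rest of the real axis.
\item[(b)] $u_k\le-\log k-\mu$, with equality on the edges.
\item[(c)] A subharmonic function that is bounded above, at most $-2|p|$ on the slits, and at most $-\log k-\mu$ on the edges, is at most $u_k$.
\item[(d)] For $j<k$, $\;0\le u_j-u_k\le\omega_k\log(k/j)$ on $\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\zeta$ sends the slit strip to the plane cut along $\{iv:|v|\ge1/\cosh p_k\}$. This domain avoids the cuts of both arctangents, because $\kappa/(\kappa+k)\ge1/\cosh p_k$. By symmetry take $\re p,\im p\ge0$, so that $\zeta$ lies in the first quadrant.

On the slit, $\zeta=iv$ with $v>1$. On the edge, $\zeta=iv$ with $v<1$, and $v>\kappa/(\kappa+k)$ exactly when $\re p>2t$. Now $\re\arctan(iv+0)$ equals $\pi/2$ for $v>1$ and $0$ for $v<1$. So the tangential derivative $\re U_k'$ is $-2$ on the slit and $-\mu'$ on the edge. On $(0,p_k)$ we have $U_k'>-2$, which completes (a).

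On the slit the normal derivative $-\im U_k'$ is positive, so $u_k$ is subharmonic. Expanding \eqref{U} as $\re p\to\infty$ gives
\[
-\im U_k'=\tfrac2\pi(\re p-\log k)+o(1),
\]
uniformly in $\im p$. Integrating from the slit to the edge fixes the constant in (b). Since $\mu$ is convex, $u_k+\mu$ is subharmonic, and the inequality in (b) follows.

Part (c) is the Phragm\'en--Lindel\"of principle in the slit strip. It implies $u_k\le u_j$. Finally, $u_j-u_k$ is subharmonic off the slits of $u_k$, vanishes on them, and equals $\log(k/j)$ on the edges. It is therefore at most $\log(k/j)$ times the harmonic measure of the edges. In the variable $w=\cosh^2p$ that measure is $\frac1\pi\re\arccos(2w/\cosh^2p_k-1)$, which equals $\omega_k$ on $\cU$.
\end{proof}

Define positive weights on $\cU$ by
\begin{equation}
W_k=e^{Nu_k(p)-\frac73\re p},\qquad W_k^*=k^{-N}W_{1/k}.
\end{equation}
The subleading factor makes $W_k$ decay as $e^{-2\pi(Q+b/6)P}$, so that Lemma~\ref{Lswap} applies. Write $\omega=\omega_1$. For $k\ge1$, Lemma~\ref{Lu}(d) gives
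\begin{equation}\label{Wineq}
k^{-N}W_1\le W_k\le W_1,\qquad W_k^*\le k^{-N(1-\omega)}W_1,\qquad W_k^*\le k^{-N(1-2\omega_k)}W_k .
\end{equation}
These weights will play the part of the classical blocks in \cite{CL1}, with $k\to1/k$ in place of $x\to1-x$.

\begin{lemma}\label{Ltest}
Fix $k>0$. The following hold on $\cU$.
\begin{enumerate}
\item[(a)] There is $\psi_k\in\cT$ with $h\psi_k\gtrsim W_k$ and $|h\wt\psi_k|\lesssim W_k^*$.
\item[(b)] Let $p_0=\pi bP_0>p_k$, $\gamma>0$ and $g(P)=e^{-\gamma(P-P_0)^2}$. Let $1_r$ be the indicator of the real window $|p-p_0|<r$. For each sufficiently small $r>0$ there are $\eta>0$ and a real $\phi\in\cT$ with
\begin{equation}\label{window}
|h\phi-1_r\,hg/\rho|\lesssim e^{-\eta N}W_k,\qquad |h\wt\phi|\lesssim W_k^* .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Appendix~\ref{Atest} constructs functions $f=\psi_k$ and $f=\phi$ that obey the first bound in each part, together with $|f|_1\lesssim1$ and $\|f\|\lesssim k^{-N}$. By Lemma~\ref{Lfusion}, $k^N|\wt f|$ is $\lesssim e^{-2N|p|}$ on the real axis and $\lesssim k^Ne^{-N\mu}$ in the strip. Lemma~\ref{Lu}(c) then gives $k^N|\wt f|\lesssim e^{Nu_{1/k}}$. This proves $|h\wt f|\lesssim W_k^*$ for bounded $p$ in the strip. For $p\ge p_{1/k}$ the claim follows directly from Lemma~\ref{Lfusion}(a). On the short segment next to the vacuum it follows from Lemma~\ref{Lfusion}(c).
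\end{proof}

In (b) we also have $|h\phi|\lesssim W_k$ and $\int_0^\infty|\rho\phi-1_rg|\,dP\lesssim e^{-\eta N}$.

\subsection{Universality of structure constants}

Let $Z_k=\sum_ia_iW_k(P_i)W_k(\bar P_i)$ and $Z=Z_1$. These sums are finite, and the vacuum term of $Z$ is $e^{o(N)}$. Crossing gives
\begin{equation}\label{Zcross}
Z_k\lesssim\pair{\psi_k}{\psi_k}=\pair{\wt\psi_k}{\wt\psi_k}\lesssim\sum_ia_iW_k^*(P_i)W_k^*(\bar P_i).
\end{equation}
Fix a small $\delta>0$. We call a primary \emph{light} if
\begin{equation}
\omega(p_i)+\omega(\bar p_i)>1-\delta,
\end{equation}
and denote by $Z_{light}$ the contribution of the light primaries to $Z$. As $\delta\to0$, the light region shrinks to $\cosh^2p+\cosh^2\bar p\le4\cosh^2t$ together with the lines $h=0$ and $\bar h=0$. The next lemma adapts the argument of Hartman, Keller and Stoica \cite{HKS}.

\begin{lemma}\label{Llight}
For every $\delta>0$, $\;Z\lesssim Z_{light}$.
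\end{lemma}

\begin{proof}
Take $j>1$ close enough to $1$ that $\omega_j\le\omega+\delta/4$. By \eqref{Wineq}, a light primary has $W_j^*W_j^*\le W_1W_1$, and any other primary has $W_j^*W_j^*\le j^{-\delta N}W_jW_j$. So \eqref{Zcross} gives $Z_j\lesssim Z_{light}+j^{-\delta N}Z_j$, and hence $Z_j\lesssim Z_{light}$. Now use $Z\le j^{2N}Z_j$ and let $j\to1$.
\end{proof}

We call the OPE \emph{weak} if $Z_{light}\lesssim1$ for some $\delta>0$. This says that the light primaries do not exponentially outweigh the vacuum.

\begin{prop}\label{Puniv}
Suppose that the OPE is weak, and that its non-vacuum primaries have $h+\bar h\ge\delta'c$ for some fixed $\delta'>0$. Fix $p_0,\bar p_0>p_*$ and $\gamma>0$. For every sufficiently small $r>0$ there is $\eta>0$ such that
\begin{equation}\label{univ}
\boxed{\;\sum_{|p_i-p_0|<r,\ |\bar p_i-\bar p_0|<r}\frac{C_i^2\;e^{-\gamma(P_i-P_0)^2-\gamma(\bar P_i-\bar P_0)^2}}{\rho C_0(P_i)\;\rho C_0(\bar P_i)}=\frac\pi\gamma+O(e^{-\eta c}).\;}
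\end{equation}
\end{prop}

\begin{proof}
Lemma~\ref{Llight} gives $Z\lesssim1$. Choose $k>1$ with $p_k<p_0,\bar p_0$. Let $\phi$ and $\bar\phi$ be the functions of Lemma~\ref{Ltest}(b) centered at $p_0$ and $\bar p_0$. By \eqref{window}, $\pair\phi{\bar\phi}$ equals the left side of \eqref{univ} up to an exponentially small multiple of $Z$.

In $\pair{\wt\phi}{\wt{\bar\phi}}$, the vacuum contributes $\int\rho\phi\int\rho\bar\phi$, which is $\pi/\gamma$ up to an exponentially small error. Every other primary has $\omega(p_i)+\omega(\bar p_i)\le2-\delta''$ for some fixed $\delta''>0$. By \eqref{Wineq}, these contribute $\lesssim k^{-\delta''N}Z$ in total. The claim follows from \eqref{pcross}.
\end{proof}

The right side of \eqref{univ} is the value given by the universal density. The Gaussian has width of order $\sqrt c$ in $h$. At that resolution, \eqref{univ} fixes the classical and one-loop parts of the structure constants and all higher orders in $1/c$.

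\subsection{The gap}

A large gap does not immediately make the OPE weak, because primaries with one large and one nearly vanishing weight are light. Conserved currents are an example. The positivity of $K$ controls them.

\begin{prop}\label{Pgap}
For every $\epsilon>0$ and all sufficiently large $c$, the OPE contains a non-vacuum primary with $h,\bar h\le(m_*+\epsilon)c$. In particular, $\Delta_{gap}\le2m_*c+o(c)$.
\end{prop}

\begin{proof}
Suppose that, along a subsequence, every non-vacuum primary has $p_i\ge p_g$ or $\bar p_i\ge p_g$, where $p_g>p_*$. We show that $Z\lesssim1$. Proposition~\ref{Puniv}, applied to an empty window with $p_*<p_0=\bar p_0<p_g$, then gives a contradiction.

Choose $k>1$ and a window with $p_k<p_0-r<p_0+r<p_g$, and let $\phi$ be as in Lemma~\ref{Ltest}(b). We compare the two sides of $\pair{\wt\phi}{\psi_1}=\pair\phi{\wt\psi_1}$.

Every non-vacuum primary has $\omega=0$ in one chirality. So \eqref{Wineq} and \eqref{Zcross} give $Z_k\lesssim1+k^{-N}Z$. A primary with $p_i$ in the window has $\bar p_i\ge p_g$, and therefore contributes equally to $Z$ and to $Z_k$. Hence
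\begin{equation}\label{upper}
|\pair\phi{\wt\psi_1}|\lesssim Z_k+e^{-\eta N}Z\lesssim1+(k^{-N}+e^{-\eta N})Z .
\end{equation}

For the other side, fix $\delta_0$ so small that $\omega(p)>1-\delta_0$ forces $p$ to be imaginary with $u_1(p)\ge-2t-\eta/2$. There are three estimates.
\begin{itemize}
\item If $\omega\le1-\delta_0$, then $|h\wt\phi|\lesssim k^{-\delta_0N}W_1$ by \eqref{Wineq}.
\item If $\omega>1-\delta_0$, then $h\wt\phi$ equals the positive quantity $\int1_rg\,hK\,dP'$, plus an error $\lesssim e^{-\eta N-2Nt}\le e^{-\eta N/2}W_1$.
\item If $\omega>1-\delta$ with $\delta\ll\delta_0$, this positive quantity is $\gtrsim e^{-\varepsilon N}W_1$ by Lemma~\ref{Lfusion}(c), where $\varepsilon\to0$ as $\delta\to0$.
\end{itemize}
Put $\eta_1=\min(\eta/2,\delta_0\log k)$. The terms of $\pair{\wt\phi}{\psi_1}$ that may be negative total $\lesssim e^{-\eta_1N}\pair{\psi_1}{\psi_1}\lesssim e^{-\eta_1N}Z$. Let $Z_\delta$ be the part of $Z$ with $\omega(p_i)>1-\delta$. Comparison with \eqref{upper} gives
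\begin{equation}
Z_\delta\lesssim e^{\varepsilon N}\big(1+e^{-\eta_1N}Z\big).
\end{equation}
The same bound holds for the part $\bar Z_\delta$ with $\omega(\bar p_i)>1-\delta$.

Every light primary is counted in $Z_\delta$ or in $\bar Z_\delta$, so Lemma~\ref{Llight} gives $Z\lesssim Z_\delta+\bar Z_\delta$. Once $\varepsilon<\eta_1$, it follows that $Z\lesssim e^{\varepsilon N}$. Letting $\delta\to0$ gives $Z\lesssim1$.
\end{proof}

\subsection{Optimality}

We now construct solutions of \eqref{crossing} whose gap approaches $m_*$. The key step is that a function odd under fusion has little mass below $p_*$. The idea of proving such a statement with harmonic measure in a strip comes from the solution of the Fourier sign uncertainty problem in \cite{OpenAI}.

\begin{prop}\label{Popt}
Let $0<p_g=\pi bP_g<p_*$. For all sufficiently large $c$ there is a function $\nu(P)$, with $|\nu|\le1$ and $\nu=1$ on $[0,P_g]$, such that
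\begin{equation}\label{sol}
G=\cF(0|x)\cF(0|\bar x)+\int_0^\infty\!\!dP\,d\bar P\,\rho(P)\rho(\bar P)\big[1-\nu(P)\nu(\bar P)\big]B_x(P)B_{\bar x}(\bar P)
\end{equation}
is crossing symmetric. Its spectral density is non-negative and weak, and has no non-vacuum support with both $p$ and $\bar p$ below $p_g$.
\end{prop}

\begin{proof}
Let $f$ be a real finite combination of the functions $B_x-B_{1-x}$, normalized by $|f|_1=1$. Since $f=-\wt f$, Lemma~\ref{Lfusion}(b) gives $|f|\lesssim e^{-N\mu}$ in the strip.

The function $\log|f|-Nu_1$ is subharmonic off the slits. It is at most $o(N)$ on the edges, and at most $\log^+(\rho|f|)+O(1)$ on the slits. Seen from $p\in[0,p_g]$, the harmonic measure of the slits has a density bounded in $L^{3/2}$, since its only singularities are inverse square roots at the tips. Also $(\log^+y)^3\le6y$. By H\"older's inequality the slits contribute $O(1)$, so $|f|\lesssim e^{Nu_1}$ on $[0,p_g]$. There $u_1+2p$ is strictly negative, and for large $c$ we obtain
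\[
\int_0^{P_g}\rho|f|\,dP\le\int_{P_g}^\infty\rho|f|\,dP .
\]

Thus $f\mapsto-\int_0^{P_g}\rho f$ is a functional of norm at most $1$ on a subspace of $L^1([P_g,\infty),\rho\,dP)$. By the Hahn--Banach theorem it is represented by a function $\nu$ with $|\nu|\le1$. Extend $\nu$ by $1$ on $[0,P_g]$. Then $\int\rho\nu f=0$ for all such $f$, so $J(x)=\int\rho\nu B_x$ obeys $J(x)=J(1-x)$. By \eqref{vac},
\[
G=\cF(0|x)\cF(0|\bar x)+\cF(0|1-x)\cF(0|1-\bar x)-J(x)J(\bar x),
\]
which is crossing symmetric. The density is at most twice the universal one and $\int\rho hW_1\,dP\lesssim1$, so $Z\lesssim1$.
\end{proof}

The proofs of Propositions~\ref{Puniv} and~\ref{Pgap} apply equally to continuous positive densities, so \eqref{sol} shows that both thresholds are sharp. These solutions have continuous weights and spins, and we do not claim that they come from CFTs. Sharpness also refers to $\max(h,\bar h)$. We have not shown that the resulting bound on $h+\bar h$ is optimal.

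\section{Applications}\label{Sapp}

\subsection{The size of the threshold}

Formula \eqref{mstar} gives the following values.
\begin{center}
\begin{tabular}{c|ccccc}
$m_{ext}$ & $\to1/24$ & $1/12$ & $1/8$ & $1/2$ & $\to\infty$\\\hline
$m_*/m_{ext}$ & $1.70$ & $1.57$ & $1.49$ & $1.26$ & $1$
\end{tabular}
\end{center}
The inequality $m_*<2m_{ext}$ is equivalent to $2\cosh t<\cosh\sqrt{\pi^2/4+2t^2}$. It holds term by term in $t^2$. The constant terms are $2<\cosh(\pi/2)$, and for $n\ge1$ the coefficient of $t^{2n}$ on the right is at least $2^n/(2n)!$.

The threshold of Chang and Lin is at least $2m_{ext}$ \cite{CL2}. So the improvement is strict for every $m_{ext}>1/24$, and it reaches at least a factor of two at large $m_{ext}$.

\subsection{Theories with few light operators}

Our weakness condition is not the one in \cite{CL1}, since it weights the light primaries by $W_1$ rather than by the block at $x=1/2$. We do not claim that their condition suffices for Proposition~\ref{Puniv}. The two light regions are related, however. Ours meets the diagonal at $\cosh p=\sqrt2\cosh t$. At $m_{ext}=1/24$ this is $m\approx1.315\,m_{ext}$, to be compared with their crossing symmetric saddle at $1.32\,m_{ext}$.

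Weakness is automatic if no light primary other than the vacuum is exchanged. It also holds in a situation resembling pure gravity. Suppose that all exchanged non-vacuum primaries have real momenta, and that the light ones obey
\[
\sum C_i^2/[\rho C_0(P_i)\,\rho C_0(\bar P_i)]\lesssim1 .
\]
For small $\delta$ these light primaries lie below $p_*$, and Lemma~\ref{Lu}(a) gives $Z_{light}\lesssim1$. Thus an upper bound by the universal density on the light region forces equality with it above $m_*$.

\section{Comments on gravity}\label{gravity}\label{Sgrav}

\paragraph{Horizon lengths.} A non-rotating BTZ black hole with momentum $p$ has horizon length $L=4p$ in AdS units. The threshold \eqref{mstar} reads
\begin{equation}
\cosh\frac{L_*}4=2\cosh\frac{L_{ext}}4 .
\end{equation}
The difference $L_*-L_{ext}$ decreases from $4\log(2+\sqrt3)$ to $4\log2$ as $L_{ext}$ grows. Two identical black hole microstates therefore always couple to a non-vacuum primary whose weights are at most those of a black hole a few AdS lengths larger than either one. When the light channels are weak, their averaged couplings to all larger black holes are fixed by $c$ and the masses.

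\paragraph{Conical defects.} For $m_{ext}<1/24$ the parameter $t$ is imaginary. Formula \eqref{mstar} still makes sense, and as $m_{ext}\to0$ it gives $m_*\to2m_{ext}$, the generalized free value. We have not proved it in this range. Poles of $K$ enter the strip there, and Lemma~\ref{Lfusion} would have to be modified.

\appendix

\section{The double sine function}\label{Asine}

We use $S(s)S(Q-s)=1$ and $S(s+b^{\pm1})=2\sin(\pi b^{\pm1}s)S(s)$, where here the sign is a choice. The function $S$ has no zeros or poles in $0<\re s<Q$. Its standard integral representation gives
\begin{equation}
\log|S(\tfrac Q2+\xi+iy)|-\pi\xi|y|=\int_0^\infty\frac{d\tau}\tau\cos(2y\tau)\Big[\frac\xi\tau-\frac{\sinh2\xi\tau}{2\sinh(b\tau)\sinh(\tau/b)}\Big].
\end{equation}
For $|b\xi|\le1/2$, rescale $\tau\to b\tau$. The right side is then bounded in modulus by $N\,e(b\xi)+O(1)$, where
\[
e(\sigma)=\int_0^\infty\frac{d\tau}{\tau^2}\Big|\sigma-\frac{\sinh2\sigma\tau}{2\sinh\tau}\Big| .
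\]
This function is continuous and vanishes at $\sigma=0$ and $\sigma=\pm1/2$. One shift by $b$ covers the rest of $0<\re s<Q$. Hence, if $b\re s$ lies within $\delta$ of $0$, $1/2$ or $1$,
\begin{equation}\label{trop}
|S(s)|=e^{\pi(\re s-Q/2)|\im s|}\,\frac{\min(1,|Q-s|)}{\min(1,|s|)}\,e^{R},\qquad |R|\le(\varepsilon(\delta)+o(1))N,
\end{equation}
uniformly in $\im s$, with $\varepsilon(\delta)\to0$ as $\delta\to0$. At fixed $b$ the same formula holds on all of $0<\re s<Q$ with bounded $R$. We use that version to justify contour shifts.

\section{The semiclassical limit of the fusion transformation}\label{Afusion}

We prove Lemma~\ref{Lfusion}. Write $s=\sigma+iy$ and $M(y)=\max(|y|,2\theta)$, so that $\pi M(\re P)/b=N\mu(p)+o(N)$. On each contour used below, \eqref{trop} gives
\[
|V(s)|\lesssim e^{-2\pi\sigma(|y|+M(y))}.
\]

\subsection{Decay on the real axis}

Put $Y=1/(2b)-b/8$. Let $f$ be even and holomorphic in $|\im P|\le Y$, with $f=O(e^{-\pi(1/b+3b)|\re P|})$ there. Suppose that
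\[
|f(y'+iY)|\le R\,e^{-\pi M(y')/b-3\pi b|y'|}.
\]
We first show that, for $P\ge0$,
\begin{equation}\label{base}
|\wt f(P)|\lesssim R\,e^{-2\pi(1/b+b/4)P}.
\end{equation}

On $\sigma=b/4$ we have $\wt f(P)=\int\frac{ds}iS(s\pm iP)V(s)\Phi(s)$, where $\Phi(s)=\int_0^\infty\rho(P')S(s\pm iP')f(P')\,dP'$. For $\varsigma\in\{1,-1\}$, let $D(v)=1-e^{2\pi i\varsigma v/b}$. Then
\begin{gather*}
2\sinh(2\pi P'/b)=\varsigma e^{-2\pi i\varsigma s/b}\,[D(s+iP')-D(s-iP')],\\
D(v)S(v)=-i\varsigma e^{\pi i\varsigma v/b}S(v+1/b).
\end{gather*}
Use these identities and the symmetry $P'\to-P'$, and then shift the contour. This gives
\begin{equation}
\Phi(s)=-2ie^{-\pi i\varsigma s/b}\int_{\im P'=Y}dP'\,\sinh(2\pi bP')\,e^{-\pi\varsigma P'/b}S(s+iP'+\tfrac1b)S(s-iP')f(P').
\end{equation}
No pole is crossed, and the formula continues $\Phi$ to $\sigma_1\le\sigma\le b/4$, where $\sigma_1=b/4-1/(2b)$.

Choose $\varsigma$ so that the prefactor has modulus $2e^{-\pi|y|/b}$. At $\sigma=b/4$ the product of the two double sines is $\lesssim1$. At $\sigma=\sigma_1$ it is $\lesssim e^{-\pi\max(|y|,|y'|)/b}$, where $y'=\re P'$. Since $|y'|-\max(|y|,|y'|)-M(y')\le-M(y)$, we find
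\begin{equation}\label{Phi}
|\Phi(\tfrac b4+iy)|\lesssim R\,e^{-\pi|y|/b},\qquad |\Phi(\sigma_1+iy)|\lesssim R\,e^{-\pi(|y|+M(y))/b}.
\end{equation}

The shift relation for $S$ also gives
\begin{equation}
2\cosh\frac{2\pi P}b\;\wt f(P)=\int\frac{ds}i\,S(s+\tfrac1b\pm iP)V\Phi+\int\frac{ds}i\,2\cos\frac{2\pi s}b\,S(s\pm iP)V\Phi .
\end{equation}
Move the first contour to $\sigma=\sigma_1$. The integrand is holomorphic in between, and decays there as $e^{-7\pi b|y|/4}$. Keep the second contour at $\sigma=b/4$. By \eqref{trop} and \eqref{Phi}, both integrands are then $\lesssim R\,e^{-\pi bP/2-\pi b|y|}$. This proves \eqref{base}.

We need one more factor of $e^{-2\pi bP}$. In the present normalization, the difference equation of the fusion kernel \cite{Rou} is $\mathcal L_{P'}K(P,P')=2\cosh(2\pi bP)K(P,P')$, where
\begin{align}
\mathcal L\phi&=A(P)[\phi(P+ib)-\phi(P)]+A(-P)[\phi(P-ib)-\phi(P)]-2\cos(\pi b^2)\phi(P),\nonumber\\
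A(P)&=-\frac{2\coth\big(\pi b(P+\frac{ib}2)\big)\cosh\big(\pi b(P+\frac{ib}2\pm2\theta)\big)}{\sinh(2\pi bP)} .
\end{align}
The product $\rho A$ is an even function of $P+ib/2$, holomorphic for $-b\le\im P\le0$. So $\mathcal L$ is symmetric with respect to $\rho\,dP$, and $2\cosh(2\pi bP)\wt\phi=\wt{\mathcal L\phi}$ for $\phi\in\cT$.

The function $\mathcal L\phi$ is holomorphic in $|\im P|\le Y$. The poles of $A$ there cancel because $\phi$ is even, and the vacuum pole of $\phi(P+ib)$ meets a zero of the $\coth$. On $\im P=Y$ the coefficients of $\mathcal L$ are $O(N)$. Hence \eqref{base} applies to $f=\mathcal L\phi$ with $R\lesssim\|\phi\|$, which proves (a).

\subsection{The edges of the strip}

Take $P=y_0+i/(2b)$, with $y_0\ge0$ by symmetry. On the contour $\sigma=1/(2b)+b/4$, the integrand of \eqref{K} is
\begin{equation}\label{edge}
\lesssim e^{-\pi b|y|}\exp\frac\pi b\Big[\tfrac12|y-y_0|-\tfrac12|y+y_0|-|y|-M(y)\Big].
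\end{equation}
The bracket is at most $-2\theta$, so $|K|\lesssim e^{-2\pi\theta/b}$.

To obtain decay in $y_0$, insert $1=E+(1-E)$ with $E=e^{2\pi i(s+iP)/b}$. In the first term, $E$ adds $-2(y+y_0)$ to the bracket, which is then at most $-y_0$. In the second term use
\[
(1-E)S(s+iP)=-ie^{\pi i(s+iP)/b}S(s+iP+1/b),
\]
and move the contour to $\sigma=b/4$. No pole is crossed. There the two double sines containing $P$ are $\lesssim1$, and $|S(s\pm iP')|\lesssim e^{-\pi|y|/b}$. The integrand is therefore $\lesssim e^{-\pi(y+y_0+|y|)/b-\pi b|y|}$. Both terms give $|K|\lesssim e^{-\pi y_0/b}$.

This proves (b) on the edges. At fixed $b$, the contour $\sigma=1/(2b)+b/4$ shows that $K$ is bounded in the strip. Since $\log|K|+N\mu$ is subharmonic, (b) holds inside as well.

\subsection{Positivity}

We use the transformation between hyperbolic Barnes and Euler integrals \cite{BRS}, which was applied to $6j$ symbols in \cite{TV}. If $\sum_{j=1}^4(\beta_j+\beta_j')=2Q$ and $2\xi=Q-\beta_1-\beta_2-\beta_3-\beta_4'$, then
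\begin{multline}
\int\frac{ds}i\prod_{j=1}^4S(\beta_j+s)S(\beta_j'-s)=\prod_{j=1}^3S(\beta_j+\beta_4')S(\beta_j'+\beta_4)\\
\times\int_0^\infty dz\,\rho(z)\prod_{j=1}^3S(\beta_j+\xi\pm iz)S(\beta_j'-\xi\pm iz).
\end{multline}
Take $\beta=(iP',-iP',\alpha-\frac Q2,\frac Q2-\alpha)$ and $\beta'=(\frac Q2,\frac Q2+2i\theta,\frac Q2-2i\theta,\frac Q2)$. We obtain
\begin{equation}
K=\frac1{S(\alpha\pm2i\theta)}\int_0^\infty dz\,\rho(z)\,S(\tfrac{Q-\alpha}2\pm iP'\pm iz)\,S(\tfrac\alpha2\pm iz)^2\,S(\tfrac\alpha2\pm2i\theta\pm iz).
\end{equation}
The factors come in complex conjugate pairs, so $K>0$.

For $\alpha\le\delta/b$, apply \eqref{trop} and allow factors $e^{\pm\varepsilon(\delta)N}$. The prefactor is $e^{2Nt}$, and the integrand is
\[
\frac{\min(1,z^2)\;e^{2\pi\alpha[z-\max(z,|P'|)]}\;e^{-2\pi(Q-\alpha)M(z)}}{\min(1,\alpha^2+z^2)^2\;\min(1,\alpha^2+(z-2\theta)^2)} .
\]
Its integral is at most $e^{-4Nt}/\alpha$ to the same accuracy. For bounded $bP'$, the interval $|z-2\theta|\le\min(1,\alpha)$ gives a matching lower bound. Multiplying by $h=\alpha(Q-\alpha)$ proves (c).

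\section{From blocks to test functions}\label{Aswap}

We prove Lemma~\ref{Lswap}, with $b$ small and fixed. An argument is needed because a functional need not commute with the OPE sum \cite{QR}.

\paragraph{Convergence.} By Property~1, $(x\bar x)^{2h_{ext}}G$ increases in each variable. Together with \eqref{crossing}, this gives
\begin{equation}\label{Gbound}
G(x,\bar x)\le\mathrm{const}\,[x(1-x)\bar x(1-\bar x)]^{-2h_{ext}} .
\end{equation}
Property~1 also gives $H\ge\prod_n(1-q^{2n})^{1/2}$. Put $q=e^{-\tau}$, so that $1-x\asymp e^{-\pi^2/\tau}$ for $\tau\le\pi$. Up to powers of $\tau$ and $\bar\tau$, we find
\[
\sum_iC_i^2\,16^{h_i+\bar h_i}e^{-\tau h_i-\bar\tau\bar h_i}\le\exp\Big[\frac{\pi^2c}{24}\Big(\frac1\tau+\frac1{\bar\tau}\Big)\Big].
\]
Optimizing $\tau$ and $\bar\tau$, the sum of $C_i^2\,16^{h_i+\bar h_i}$ over $h_i\le X^2$, $\bar h_i\le\bar X^2$ is at most $e^{2\pi\sqrt{c/24}\,(X+\bar X)}$ times powers. Stirling's formula for $\Gamma_b$ shows that $16^hC_0$ behaves as $e^{-\pi QP}$ times a power as $\re P\to\infty$ in $\Sigma$. Since $\sqrt{c/24}\le Q/2+b/24$, the first claim follows.

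By Lemma~\ref{Lfusion}, all sums in \eqref{pcross} now converge absolutely. By dominated convergence, \eqref{pcross} is preserved under pointwise limits in which both suprema in \eqref{norms} stay bounded. We call these bounded limits.

\paragraph{Gaussians.} By Property~2 and the Paley--Wiener theorem, $H(h,q)=1+\int_0^\infty k_q(\tau)e^{-\tau h}d\tau$, with $\int|k_q|\le1/2$ for $q\le q_0$. Put $e_q=C_0(16q)^h$. Then
\[
B_x/\Lambda(x)=e_q+\int_0^\infty d\tau\,k_q(\tau)\,e_{qe^{-\tau}} .
\]
The Neumann series inverts this relation. It expresses $e_q$ as a superposition of the functions $B_{x'}/\Lambda(x')$ with $x'\le x$, against a signed measure of total variation at most $2$.

For blocks, \eqref{pcross} is just \eqref{crossing}. Each side is a sum of non-negative terms. After division by $\Lambda(x')\Lambda(\bar x')$, it is uniformly bounded for small $x',\bar x'$ by \eqref{Gbound}. Fubini's theorem therefore gives \eqref{pcross} for $e_q$ and $e_{\bar q}$, whenever $q,\bar q\le q_0$.

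\paragraph{Density.} In $\Sigma$, the function $hC_0$ has no zeros, and has simple poles only at $h_\pm=4\theta^2\pm2i\theta Q$. For small $\tau_0>0$, set
\[
\Psi=16^hC_0\,\big(1-e^{-\tau_0(h-h_+)}\big)\big(1-e^{-\tau_0(h-h_-)}\big).
\]
Then $h\Psi$ is holomorphic and zero-free in $\Sigma$, and its reciprocal grows at most exponentially. For large $\tau$, the function $\Psi e^{-\tau h}\in\cT$ is a combination of three functions $e_q$, so it obeys \eqref{pcross}.

We extend the identity in one slot at a time. By analyticity in $\re\tau>0$, it holds for every $\tau>0$, and by differentiation for $P^{2n}\Psi e^{-\tau h}$. Taking bounded limits, it holds for $\cos(\xi P)\Psi e^{-\tau h}$.

Given $\phi\in\cT$, the function $f=\phi e^{-\tau h}/\Psi$ is even and holomorphic in $\Sigma$, with Gaussian decay. Its convolutions $f_n$ with narrowing real Gaussians are absolutely convergent superpositions of $\cos(\xi P)$. They are uniformly bounded on $\Sigma$ and converge pointwise to $f$. So the identity holds for $f_n\Psi e^{-\tau h}$, and hence for $\phi e^{-2\tau h}$. The bounded limit $\tau\to0$ completes the proof.

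\section{Construction of the test functions}\label{Atest}

Let $v=(1-b)u_k-4b\log|2\cosh(p/2)|$. Then $v=u_k+O(b)$ on compact sets and on the real axis. By Lemma~\ref{Lu},
\begin{equation}\label{vb}
v\le-2|p|\ \text{ on }\mathbb R,\qquad v\le-\log k-\mu-b|\re p|+O(b)\ \text{ in the strip}.
\end{equation}
We approximate $v$ by the logarithm of a holomorphic function, using the standard device of discretizing its Riesz measure. That measure has a density $\varrho(s)=O(|s|)$ on the slits. Write
\[
v(p)=\int\log\Big|\tanh\frac{p-s}4\Big|\,\varrho(s)\,ds+\re F(p),
\]
with $F$ even, real and holomorphic in the strip. For $n\asymp N$ and $a\in\{0,\frac12\}$, define $s_j>0$ by $n\int_0^{s_j}\varrho=j-a$, and put
\[
\Pi_a(p)=e^{nF(p)}\prod_{j\ge1}\tanh\frac{s_j-p}4\,\tanh\frac{s_j+p}4 .
\]

The counting function of the zeros differs from $n\int\varrho$ by at most $1$. The kernel $\log|\tanh\frac{p-s}4|$ is monotone on each side of $s=\re p$. Truncate it at distance $(N+|p|)^{-3}$ and integrate by parts. This shows that the sum and the integral of the truncated kernel differ by $O(\log(N+|p|))$. Nearby zeros are separated by at least $\mathrm{const}/(N(1+|p|))$, so removing the truncation affects only the nearest zero, and changes the integral by $O(1)$. Hence
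\begin{equation}\label{Pi}
|\Pi_a(p)|=e^{nv(p)}\,d_a(p)\,(N+|p|)^{O(1)},
\end{equation}
where $d_a$ is the distance to the nearest zero, capped at $1$. We evaluate $\Pi_a$ at $\hat p=\pi P/(Q+b)$, which maps $\Sigma$ into the strip.

\paragraph{Positive functions.} Take $2n=(Q+b/8)(Q+b)$ and
\[
h\psi_k=\Pi_0(\hat p)^2+\Pi_{1/2}(\hat p)^2 .
\]
Both $\Pi_a$ are real on $\cU$, and their zeros interlace. So one of the two $d_a$ is at least $(N+|p|)^{-O(1)}$ at each point of $\cU$. On the real axis $\psi_k$ decays as $e^{-2\pi(Q+b/8)P}$ up to powers, which is slower than $W_k$ and faster than $1/\rho$. Therefore $\psi_k\in\cT$, $h\psi_k\gtrsim W_k$ and $|\psi_k|_1\lesssim1$. The second bound in \eqref{vb} gives $\|\psi_k\|\lesssim k^{-N}$.

\paragraph{Window functions.} Take $n=(Q+b/4)(Q+b)$ and $\Pi=\Pi_0$, so that $|h\Pi|\lesssim W_k$ on $\cU$ and $\|\Pi\|\lesssim k^{-N}$. Consider the circle $|p'-p_0|=r$. Adjust its radius by $O(1/N)$ so that it stays at least $N^{-2}$ away from the zeros of $\Pi$. For $P$ outside this circle and its mirror image, define
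\begin{equation}\label{lag}
\phi(P)=\Pi(\hat p)\oint\frac{dP'}{2\pi i}\,\frac{2P'}{P^2-P'^2}\,\frac{g(P')}{\rho(P')\Pi(\hat p')} .
\end{equation}
Evaluating by residues shows that $\phi$ extends to a real, even, holomorphic function on $\Sigma$. Inside the circle it equals $g/\rho$ plus the same expression \eqref{lag}.

Write $p'-p_0=X+iY$. The normal derivative of $u_k$ on the slit is positive, so $u_k+2\re p'\ge c_1|Y|$ near $p_0$, for some $c_1>0$. For $r\le\pi^2c_1/(2\gamma)$, on the circle,
\[
\Big|\frac g{\rho\Pi}\Big|\lesssim\exp N\Big[-\frac{\gamma}{\pi^2}(r^2-2Y^2)-c_1|Y|\Big]\le e^{-\eta N},\qquad \eta=\frac{\gamma r^2}{\pi^2}.
\]
So \eqref{lag} is $\lesssim e^{-\eta N}|\Pi|$. For $p$ within $N^{-3}$ of the circle, the same bound follows after displacing the contour by that amount. Adjusting the radius changes $1_rg$ only by $\lesssim e^{-\eta N}$. This proves the first bound in \eqref{window}, and with it $|\phi|_1\lesssim1$.

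Inside the circle, the same inequality for $u_k$ gives $|g/\rho|\lesssim e^{Nu_k}$. Hence $\|\phi\|\lesssim k^{-N}$, which completes the proof of Lemma~\ref{Ltest}.

\end{document}
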